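\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\Large\bf The exact MSSM spectrum from $SO(32)$ heterotic string theory\\
on a simply-connected Calabi-Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct supersymmetric $SO(32)$ heterotic vacua in which gauge flux alone breaks the
gauge group to that of the Standard Model and a hidden $SU(8)$.
The internal space is the simply-connected Schoen threefold, and there are neither Wilson lines
nor five-branes. We compute the complete charged massless spectrum, including vector-like pairs.
A sum of line bundles gives three generations, two Higgs pairs and no exotics.
An explicit poly-stable deformation of it has exactly one Higgs pair, and hence precisely the charged
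spectrum of the minimal supersymmetric Standard Model.
All holomorphic Yukawa matrices have rank three, and the hypercharge has the grand unified normalization.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Heterotic string theory on a Calabi-Yau (CY) threefold gives gravity, non-abelian gauge fields and
chiral fermions from one geometric background~\cite{Witten84,CHSW}.
A basic test of this framework is whether its massless charged particles can be exactly those of the
minimal supersymmetric Standard Model (MSSM).

In the $E_8\times E_8$ theory this has been achieved by breaking a grand unified group with Wilson
lines~\cite{BD,BHOP,AGLP}, which requires a non-trivial fundamental group.
On a simply-connected threefold, the Standard Model (SM) gauge group has to be selected by flux instead.
Within a single $E_8$, a no-go theorem shows that such a direct flux breaking cannot give
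both the SM spectrum and the grand unified normalization of hypercharge~\cite{ACLL}.
One can use both $E_8$ factors~\cite{BMW}. In this way Ref.~\cite{BMRW} obtained a flipped $SU(5)$ model
without vector-like exotics, but with additional Higgs pairs and without unification at tree level.

The $SO(32)$ theory with unitary bundles was developed in Refs.~\cite{BHW1,BHW2}.
Otsuka and Takemoto~\cite{OT1} showed that, for sums of line bundles, the index conditions for
three generations, no chiral exotics and a massless hypercharge have solutions,
and they realized one on a complete intersection CY.
Their result concerns net chirality and leaves the vector-like spectrum undetermined.
Their example has 39 Higgs pairs. It also needs five-branes, which carry further states with SM
charges (see Sec.~\ref{subsec:2.1}).
A later large scan, again at the level of indices and without the $D$-term conditions,
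also pointed to many Higgs pairs~\cite{OT2}.
Cartan fluxes with massless hypercharge have recently been studied in the non-supersymmetric heterotic string as well~\cite{KO}.

In this paper, we show that direct flux breaking in the $SO(32)$ theory can give the exact MSSM spectrum.
On a general Schoen threefold we construct a poly-stable gauge bundle with the following properties.
\begin{enumerate}
\item The Bianchi identity holds without five-branes, and the $D$-terms vanish at tree level and at one loop
inside the K\"ahler cone.
\item The massless gauge bosons are those of $SU(3)_C\times SU(2)_L\times U(1)_Y\times SU(8)$.
\item The massless chiral multiplets charged under this group are three generations of quarks and leptons
and one Higgs pair. There is nothing else, either chiral or vector-like.
\item The holomorphic Yukawa matrices of the up-type quarks, down-type quarks, charged leptons and
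neutrinos have rank three.
\item At tree level, $g_3^2=g_2^2=\frac53 g_Y^2$.
\end{enumerate}
To our knowledge, no heterotic compactification on a smooth simply-connected CY threefold was previously
known to have the exact MSSM spectrum. The result also shows that the no-go theorem of Ref.~\cite{ACLL}
has no $SO(32)$ counterpart, even when vector-like states are counted.

Several ingredients come from earlier work. The hypercharge embedding is that of Ref.~\cite{OT1} and is
of the type used for intersecting branes~\cite{IMR}. We use bundles without vector
structure~\cite{Berkooz,Witten97}, which are known to allow odd numbers of generations on tori~\cite{BBBLW}.
The use of $E_8$ roots on a rational surface as fluxes without zero-modes is taken from
F-theory~\cite{BHV,DW}. Direct images and Hecke transforms on the Schoen threefold were applied to model building in
Refs.~\cite{DOPW,BHOP2}, and the selection of one Higgs pair on a locus in bundle moduli space
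appears in Ref.~\cite{BD}.

The paper is arranged as follows. Sec.~\ref{sec:2} collects the consistency conditions and derives a
general formula for the cohomology of a class of line bundles on the Schoen threefold.
Sec.~\ref{sec:3} gives the line bundle model, its deformation and their couplings.
The Higgs doublets of the deformed model are counted in Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Direct flux breaking without vector structure}
\label{sec:2}

\subsection{Model-building approach}
\label{subsec:2.1}

We work at weak coupling and large volume on a simply-connected CY threefold $X$, and set
$2\pi\sqrt{\alpha'}=1$. A flux in the Cartan directions is described by
\begin{align}
W=\bigoplus_a L_a^{\oplus N_a},\qquad \sum_a N_a=16,\qquad x_a=c_1(L_a),
\end{align}
with the vector representation corresponding to $W\oplus W^*$.
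If all $x_a$ and all $x_a\pm x_b$ with $a\neq b$ are non-zero, the unbroken gauge algebra is that of $\prod_a U(N_a)$.
The background is subject to four conditions~\cite{BHW1,GLR}.

The first is flux quantization. The gauge group is $Spin(32)/\ZZ_2$, so the sixteen fluxes through any two-cycle must
form a vector of its even self-dual lattice. This means that
\begin{align}
x_a\pm x_b\in H^2(X,\ZZ)\ \ \text{for all } a,b,\qquad \sum_a N_a x_a\in 2H^2(X,\ZZ).
\label{eq:quant}
\end{align}
For integral $x_a$ this is the K-theory condition of Ref.~\cite{OT1}.
The $x_a$ may also be half-integral, and the bundle is then said to have no vector structure.
In that case the $L_a$ are formal symbols, but all products $L_a\otimes L_b^{\pm1}$ are ordinary line bundles.
Only these products enter the massless spectrum.

The second is the Bianchi identity. Without five-branes it reads
\begin{align}
c_2(X)+\frac12\sum_a N_a x_a^2=0.
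\label{eq:bianchi}
\end{align}
The third is supersymmetry. Each summand $V$ of $W$ must be slope-stable for the K\"ahler class $J$ and satisfy
\begin{align}
\frac12 J^2\cdot c_1(V)=g_s^2\,\xi(V),\qquad
\xi(V)\equiv {\rm ch}_3(V)+\frac1{24}c_1(V)\cdot c_2(X),
\label{eq:Dterm}
\end{align}
where the term with $\xi$ is the one-loop correction.
The fourth is that hypercharge has no St\"uckelberg coupling to the K\"ahler axions or the dilaton axion.
If $Q_a$ generates $U(1)_a\subset U(N_a)$, the combination $\sum_a y_aQ_a$ is massless exactly when
\begin{align}
\sum_a N_ay_a\,x_a=0,\qquad \sum_a N_ay_a\,\xi(L_a)=0.
\label{eq:massless}
\end{align}

A component of the adjoint representation with charges $q_a$ is associated with the class $x=\sum_a q_ax_a$.
It gives $h^1(X,\cO(x))$ chiral multiplets, and its conjugate gives $h^2(X,\cO(x))$.
The index fixes only the difference of these numbers, and we shall compute both.

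There is a reason to avoid five-branes. In the $SO(32)$ theory, a five-brane on a curve $\Gamma$ supports matter in the
fundamental representation of $U(N_a)$, with index $-x_a\cdot\Gamma$~\cite{BHW2}.
In the example of Ref.~\cite{OT1}, the $U(2)$ flux $(1,0,-1,3)$ and the five-brane class $(6,30,72,6)$ have
intersection number $-48$. That model therefore contains massless $SU(2)_L$ doublets of zero hypercharge.

\subsection{Embedding the SM gauge group}
\label{subsec:2.2}

We take six line bundles with multiplicities
\begin{align}
(N_1,\dots,N_6)=(3,2,1,1,1,8),
\end{align}
which corresponds to the decomposition
\begin{align}
SO(32)\to SO(16)\times SO(16)'\to SU(3)_C\times SU(2)_L\times \prod_{a=1}^6U(1)_a\times SU(8).
\end{align}
The hypercharge is
\begin{align}
Y=\frac16 Q_1+\frac12\,(Q_3+Q_4+Q_5).
\label{eq:Y}
\end{align}
Up to sign conventions, the visible part agrees with Ref.~\cite{OT1}.
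Here the hidden $SO(16)'$ also carries flux, as it must when there is no vector structure.
The adjoint representations of the unbroken group give no chiral multiplets, since $H^1(X,\cO)=0$.
Up to conjugation, the rest of the $\mathbf{496}$ consists of 33 sectors: the bifundamentals
$x_a\pm x_b$ with $a<b$, and the antisymmetric tensors $2x_1$, $2x_2$ and $2x_6$.

\subsection{General formula}
\label{subsec:2.3}

Let $B$ be the blow-up of $\PP^2$ at the base points $p_1,\dots,p_9$ of a general pencil of cubics.
It has an elliptic fibration $\beta:B\to\PP^1$, all of whose fibers are irreducible.
We write $\ell$ for the class of a line and $e_i$ for the exceptional curves, so that
$\ell^2=1$, $\ell\cdot e_i=0$ and $e_i\cdot e_j=-\delta_{ij}$. The classes
\begin{align}
f=3\ell-\sum_{i=1}^9e_i=-K_B,\qquad \kappa_i=\ell-e_i
\end{align}
are nef, and $f$ is the fiber class. Let $B'$ be a second such surface, with all symbols primed.
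If no point of $\PP^1$ has a singular fiber in both surfaces, the Schoen threefold~\cite{Schoen}
\begin{align}
X=B\times_{\PP^1}B'
\end{align}
is a smooth CY threefold. It is simply connected, has $h^{1,1}=h^{2,1}=19$, and has torsion-free
cohomology (see also Refs.~\cite{DOPW,BKOS}).
We denote its projections to $B$, $B'$ and $\PP^1$ by $\pi$, $\pi'$ and $\phi$.
The group $H^2(X)$ is spanned by classes $u$ from $B$ and $u'$ from $B'$, where $f$ and $f'$ pull back to the same class $F$.
The product of three classes from the same surface vanishes, and
\begin{align}
u_1u_2u'&=(u_1\cdot u_2)(u'\cdot f'), & c_2(X)\cdot u'&=12\,u'\cdot f',\nonumber\\
u\,u_1'u_2'&=(u\cdot f)(u_1'\cdot u_2'), & c_2(X)\cdot u&=12\,u\cdot f.
\label{eq:int}
\end{align}

We use only fluxes that have degree zero on the fibers of $B$, and write them as
\begin{align}
x=(\lambda;M)\equiv\pi^*\lambda+\pi'^*M,\qquad \lambda\cdot f=0,\qquad d\equiv M\cdot f'.
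\end{align}
Eq.~(\ref{eq:int}) gives $x^3=3d\lambda^2$ and $c_2(X)\cdot x=12d$, so that
\begin{align}
\chi(\cO(x))=d\Bigl(1+\frac{\lambda^2}{2}\Bigr),\qquad \xi(\cO(x))=\frac d2\,(1+\lambda^2).
\label{eq:chi}
\end{align}
The index of the quark doublets, which lie in the sectors $x_1\pm x_2$, is then
$d_1(2+\lambda_1^2+\lambda_2^2)+2d_2\,\lambda_1\cdot\lambda_2$.
The lattice $f^\perp/\ZZ f$ is the negative definite $E_8$ lattice, so this number is even for integral fluxes.
Within this class of fluxes, three generations are possible only without vector structure.

To obtain the individual cohomology groups of an integral class $x$, we use the K\"unneth formula for the flat fiber product,
\begin{align}
R\phi_*\cO(x)=R\beta_*\cO(\lambda)\otimes^{L}R\beta'_*\cO(M).
\label{eq:kunneth}
\end{align}
We need three kinds of direct image, which have the same form on $B$ and $B'$.

First, let $\lambda\cdot f=0$ and $\lambda^2<0$. No class $\lambda+kf$ is effective, because an effective divisor of
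fiber degree zero is a sum of fibers. Hence $\beta_*\cO(\lambda)=0$, and $R^1\beta_*\cO(\lambda)$ is a torsion sheaf
of length $-\chi(B,\cO(\lambda))$. Its fiber at $p\in\PP^1$ is $H^1(f_p,\cO(\lambda))$. This space is one-dimensional if
$\cO(\lambda)$ is trivial on the curve $f_p=\beta^{-1}(p)$, and is zero otherwise. Therefore
\begin{align}
\beta_*\cO(\lambda)=0,\qquad R^1\beta_*\cO(\lambda)\cong\cO_{Z(\lambda)},\qquad
\deg Z(\lambda)=-1-\frac{\lambda^2}{2},
\label{eq:Z}
\end{align}
where $Z(\lambda)$ is an effective divisor on $\PP^1$ supported at the points over which $\cO(\lambda)$ is trivial.

Second, if $d>0$, then $R^1\beta'_*\cO(M)=0$ and $\beta'_*\cO(M)$ is a vector bundle of rank $d$.
For $M=\kappa_i'-f'$ this bundle has rank two and Euler characteristic zero. It has no sections, since
$\kappa_i'$ is nef and $\kappa'_i\cdot M=-2$. Thus
\begin{align}
\beta'_*\cO(\kappa_i'-f')=\cO_{\PP^1}(-1)^{\oplus2}.
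\label{eq:conic}
\end{align}
Third, $\beta_*\cO=\cO_{\PP^1}$ and $R^1\beta_*\cO=\cO_{\PP^1}(-1)$.

Let $S\subset\PP^1$ consist of the points under the singular fibers of $B$, together with the supports of all $Z(\lambda)$
with $-16\le\lambda^2<0$. This set is finite, because there are finitely many such $\lambda$ modulo $f$.
Define $S'$ in the same way for $B'$. From now on we assume that
\begin{align}
S\cap S'=\emptyset .
\label{eq:generic}
\end{align}
This holds after composing $\beta'$ with a general automorphism of $\PP^1$.
Inserting the direct images into Eq.~(\ref{eq:kunneth}), we obtain
\begin{align}
\begin{array}{cll}
 & \text{condition on } x=(\lambda;M) & (h^0,h^1,h^2,h^3)\\[2pt]\hline\\[-10pt]
{\rm (I)} & \lambda^2=-2,\ \text{ or }\ d=0 \text{ and } M^2=-2\quad & (0,0,0,0)\\[2pt]
{\rm (II)} & \lambda^2<0,\ d>0 & \bigl(0,\ d\,(-1-\lambda^2/2),\ 0,\ 0\bigr)\\[2pt]
{\rm (III)} & d=0,\ -16\le\lambda^2<0,\ -16\le M^2<0\quad & (0,0,0,0)\\[2pt]
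{\rm (IV)} & \lambda=0,\ M=f'-\kappa_i' & (0,2,0,0)
\end{array}
\label{eq:rules}
\end{align}
In case (I), one factor of Eq.~(\ref{eq:kunneth}) vanishes. In case (II), the product is a sheaf of finite length placed in degree one.
In case (III), the two factors have disjoint supports. In case (IV), the direct images of $\cO(-x)$ are
$\cO(-1)^{\oplus2}$ in degree zero and $\cO(-2)^{\oplus2}$ in degree one. The only cohomology of $\cO(-x)$ is then $h^2=2$,
and Serre duality gives the result.
We call a sheaf \emph{acyclic} if all of its cohomology groups vanish.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three-generation models and their couplings}
\label{sec:3}

\subsection{A line bundle model without exotics}
\label{subsec:3.1}

On $B$ we introduce the classes
\begin{align}
\gamma=\tfrac12(e_2+e_3)-e_1,\qquad \omega=\tfrac12(e_2-e_3),\qquad \rho=\ell-e_4-e_5-e_6.
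\end{align}
They are orthogonal to each other and to $f$, with $\gamma^2=-\frac32$, $\omega^2=-\frac12$ and $\rho^2=-2$.
On $B'$ we set $\kappa'=\kappa_1'+\kappa_2'+\kappa_3'$, which has $\kappa'\cdot f'=6$.
The fluxes $x_a=(\lambda_a;M_a)$ are given in Table~\ref{tab:flux}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|c|c|c|c||r|r|r|r|r|}\hline
a & N_a & \lambda_a & M_a & d_a & \lambda_a^2 & M_a^2 & \lambda_a\cdot\kappa_1 & M_a\cdot\kappa'\\ \hline
1 & 3 & \gamma+\rho & e_1'-e_3'+e_4'-e_5' & 0 & -7/2 & -4 & 0 & 0\\
2 & 2 & \gamma & \ell'-e_1'-e_2' & 1 & -3/2 & -1 & -1 & 1\\
3 & 1 & -\gamma & e_2'-f' & 1 & -3/2 & -3 & 1 & -5\\
4 & 1 & \gamma & f'-e_1' & -1 & -3/2 & -3 & -1 & 5\\
5 & 1 & -\gamma-\rho & -e_2'+e_3'-e_4'+e_5' & 0 & -7/2 & -4 & 0 & 0\\
6 & 8 & \omega & 0 & 0 & -1/2 & 0 & 0 & 0\\ \hline
\end{array}$
\caption{The gauge fluxes and their intersection numbers.}
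\label{tab:flux}
\end{table}

We check the conditions of Sec.~\ref{subsec:2.1} in turn.
The classes $\gamma\pm\omega$ and $2\omega$ are integral, and hence so are all $x_a\pm x_b$.
The fluxes obey
\begin{align}
x_1+x_3+x_4+x_5=0,
\label{eq:relation}
\end{align}
which gives $\sum_aN_ax_a=2(x_1+x_2)+4(2x_6)$. Thus the quantization condition~(\ref{eq:quant}) holds.

By Eq.~(\ref{eq:int}), the Bianchi identity~(\ref{eq:bianchi}) follows from the three sums
\begin{align}
\sum_aN_a\lambda_a^2&=-\bigl(\tfrac{21}2+3+\tfrac32+\tfrac32+\tfrac72+4\bigr)=-24,\nonumber\\
\sum_aN_aM_a^2&=-(12+2+3+3+4)=-24,\nonumber\\
\sum_aN_ad_a\lambda_a&=2\gamma-\gamma-\gamma=0.
\end{align}

For the $D$-terms we take
\begin{align}
J=t_1\kappa_1+t_2\kappa'+t_3F,\qquad t_1,t_2,t_3>0.
\label{eq:J}
\end{align}
The classes $t_1\kappa_1+\frac12t_3f$ and $t_2\kappa'+\frac12t_3f'$ have positive square and are positive on every curve, so they
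are ample on $B$ and $B'$. Their sum is ample on $B\times B'$ and restricts to $J$, which is therefore a K\"ahler class.
Table~\ref{tab:flux} and Eqs.~(\ref{eq:int}) and (\ref{eq:chi}) give, for every $a$,
\begin{align}
J^2\cdot x_a&=4t_1\bigl[t_2(3\lambda_a\cdot\kappa_1+M_a\cdot\kappa')+t_3d_a\bigr]=4t_1(t_3-2t_2)\,d_a,\nonumber\\
\xi(L_a)&=-\tfrac14\,d_a.
\label{eq:slope}
\end{align}
All six conditions~(\ref{eq:Dterm}) reduce to the single equation
\begin{align}
t_3=2t_2-\frac{g_s^2}{8t_1}.
\end{align}
It can be solved at arbitrarily large volume and arbitrarily weak coupling.

The classes $M_1,\dots,M_4$ are linearly independent modulo $f'$, and $x_6\neq0$.
Hence Eq.~(\ref{eq:relation}) is the only linear relation among the $x_a$.
It is the first condition in Eq.~(\ref{eq:massless}) for the hypercharge~(\ref{eq:Y}), and the second condition follows from
$d_1+d_3+d_4+d_5=0$. So $U(1)_Y$ is massless and the other five $U(1)$ gauge bosons are massive.

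\begin{table}[!t]
\centering
\small
\renewcommand{\arraystretch}{1.08}
$\begin{array}{|c|c|c|c|c|c|}\hline
\text{Representation} & x & \lambda & d & \text{Case} & h^1\\ \hline\hline
(3,2)_{1/6} & x_1+x_2 & 2\gamma+\rho & 1 & {\rm II} & 3\ (Q)\\
 & x_1-x_2 & \rho & -1 & {\rm I} & 0\\ \hline
(\bar3,1)_{-2/3} & -x_1-x_4 & -2\gamma-\rho & 1 & {\rm II} & 3\ (u^c)\\
 & -x_1-x_3 & -\rho & -1 & {\rm I} & 0\\
 & -x_1-x_5 & 0 & 0 & {\rm I} & 0\\ \hline
(\bar3,1)_{1/3} & x_3-x_1 & -2\gamma-\rho & 1 & {\rm II} & 3\ (d^c)\\
 & x_4-x_1 & -\rho & -1 & {\rm I} & 0\\
 & 2x_1,\ \ x_5-x_1 & \pm2(\gamma+\rho) & 0 & {\rm III} & 0\\ \hline
(1,1)_{1} & x_3+x_5 & -2\gamma-\rho & 1 & {\rm II} & 3\ (e^c)\\
 & x_4+x_5 & -\rho & -1 & {\rm I} & 0\\
 & x_3+x_4 & 0 & 0 & {\rm I} & 0\\ \hline
(1,2)_{-1/2} & x_2-x_5 & 2\gamma+\rho & 1 & {\rm II} & 3\ (L)\\
 & -x_2-x_5 & \rho & -1 & {\rm I} & 0\\
 & x_2-x_3,\ \ -x_2-x_4 & \pm2\gamma & 0 & {\rm III} & 0\\
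 & -x_2-x_3 & 0 & -2 & {\rm IV} & 2\ (H_d)\\ \hline
(1,2)_{1/2} & x_4-x_2 & 0 & -2 & {\rm IV} & 2\ (H_u)\\ \hline
(1,1)_{0} & x_5-x_4 & -2\gamma-\rho & 1 & {\rm II} & 3\ (\nu^c)\\
 & x_5-x_3 & -\rho & -1 & {\rm I} & 0\\
 & 2x_2 & 2\gamma & 2 & {\rm II} & 4\ (s)\\
 & x_3-x_4 & -2\gamma & 2 & {\rm II} & 4\ (s')\\ \hline
\text{charged under } SU(8) & x_1\pm x_6 & \gamma+\rho\pm\omega & 0 & {\rm III} & 0\\
 & x_5\pm x_6 & -\gamma-\rho\pm\omega & 0 & {\rm III} & 0\\
 & x_a\pm x_6\ \ (a=2,3,4) & \pm\gamma\pm\omega & \pm1 & {\rm I} & 0\\
 & 2x_6 & 2\omega & 0 & {\rm I} & 0\\ \hline
\end{array}$
\caption{All 33 sectors of the line bundle model. The cases refer to Eq.~(\ref{eq:rules}).
In every row $h^0=h^2=h^3=0$, so there are no conjugate multiplets.}
\label{tab:spec}
\end{table}

Every sector is covered by Eq.~(\ref{eq:rules}), and the result is shown in Table~\ref{tab:spec}.
The multiplicities in case (II) come from $(2\gamma+\rho)^2=-8$ and $(2\gamma)^2=-6$.
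The rows with $\lambda=0$ are
\begin{align}
&x_3+x_4=-x_1-x_5=(0;e_2'-e_1'),\nonumber\\
&-x_2-x_3=(0;f'-\kappa_1'),\qquad x_4-x_2=(0;f'-\kappa_2').
\end{align}
In case (III), the pair $(\lambda^2,M^2)$ equals $(-14,-16)$ for $2x_1$, $(-14,-14)$ for $x_5-x_1$,
$(-6,-4)$ for the doublets, and $(-4,-4)$ for the sectors charged under $SU(8)$.
The complete massless matter from the gauge sector is thus
\begin{align}
3\,(Q,u^c,d^c,L,e^c,\nu^c)\ +\ 2\,(H_u,H_d)\ +\ 4s\ +\ 4s'.
\end{align}

\subsection{Deformation to the exact MSSM spectrum}
\label{subsec:3.2}

We now remove one Higgs pair by giving expectation values to the singlets $s$ and $s'$.
Their roots commute with $SU(3)_C\times SU(2)_L\times U(1)_Y\times SU(8)$, so this group stays unbroken.
Geometrically, such expectation values are extensions near a stability wall~\cite{AGLO},
\begin{align}
0\to L_2\to\cE\to L_2^{-1}\to0,\qquad 0\to L_3\to\cF\to L_4\to0.
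\label{eq:ext}
\end{align}
In $W\oplus W^*$, the summand $(L_2\oplus L_2^{-1})^{\oplus2}$ becomes $\cE^{\oplus 2}$, with $SU(2)_L$ acting on the two copies,
and $L_3\oplus L_4$ becomes $\cF$.
Any statement about $\cE$ or $\cF$ alone is understood after tensoring with $L_6$, which makes them ordinary vector bundles.
The topology does not change, so Eqs.~(\ref{eq:quant}), (\ref{eq:bianchi}) and (\ref{eq:massless}) continue to hold.

The singlets are localized over the divisor $Z(2\gamma)$, which has degree two. Its two points are distinct.
To see this, consider the plane cubic through $p_4,\dots,p_9$ with a double point at $p_1$.
For general points it is irreducible and nodal. (Cuspidal cubics with six marked points depend on only 13 parameters,
whereas seven points depend on 14.) Its proper transform $\sigma=3\ell-2e_1-e_4-\dots-e_9$ is a section of $\beta$
that meets the section $e_1$ in two distinct points. Since $2\gamma=\sigma-e_1-f$, the bundle $\cO(2\gamma)$ is trivial on the
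fibers through these points. Hence
\begin{align}
Z(\pm2\gamma)=p+\tilde p,\qquad p\neq\tilde p.
\label{eq:two}
\end{align}

Let $T=f'_p\subset B'$, which is a smooth elliptic curve by Eq.~(\ref{eq:generic}), and let $D=\phi^{-1}(p)=f_p\times T$.
We fix trivializations of $\cO(2\gamma)|_{f_p}$ and $\cO(D)|_D$.
On $D$, the bundles $\cO(2x_2)$ and $\cO(x_3-x_4)$ are then pulled back from line bundles of degree two on $T$.
Choose a point $z\in T$ and non-zero sections
\begin{align}
\theta\in H^0\bigl(T,\cO(2M_2)\bigr),\qquad \theta'\in H^0\bigl(T,\cO(M_3-M_4)\bigr),\qquad \theta(z)=\theta'(z)=0.
\label{eq:theta}
\end{align}
They exist and are unique up to scale. The class $2M_2-M_3+M_4=2\ell'-3e_1'-3e_2'+2f'$ has fiber degree zero and
square $-14$, so it is non-trivial on $T$ by Eq.~(\ref{eq:generic}).
The second zeros of $\theta$ and $\theta'$ therefore differ, and their common zero divisor is exactly $z$.
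We define
\begin{align}
\cE&=\ker\bigl[L_2(D)\oplus L_2^{-1}\to L_2(D)|_D\bigr], & (u,v)&\mapsto u|_D-\theta\,v|_D,\nonumber\\
\cF&=\ker\bigl[L_3(D)\oplus L_4\to L_3(D)|_D\bigr], & (u,v)&\mapsto u|_D-\theta'\,v|_D.
\label{eq:hecke}
\end{align}
Projection to $v$ gives the sequences~(\ref{eq:ext}), so these sheaves are locally free.
The extension class of $\cE$ is the image of $\theta$ under the connecting map
$H^0(D,\cO(2x_2+F))\to H^1(X,\cO(2x_2))$.
This map is injective, because $H^0(X,\cO(2x_2+F))=0$ by case (II).
So $\cE$ does not split, and the same argument applies to $\cF$.

Next we prove stability. By Eq.~(\ref{eq:slope}), both sides of Eq.~(\ref{eq:Dterm}) vanish for $L_1$, $L_5$, $L_6$, $\cE$ and $\cF$
at every K\"ahler class~(\ref{eq:J}). Choose
\begin{align}
t_1,t_2,t_3\ge1,\qquad 0<\epsilon\equiv4t_1(2t_2-t_3)<1.
\end{align}
In each sequence~(\ref{eq:ext}), the subbundle has slope $-\epsilon$ and the quotient has slope $\epsilon$.
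It is enough to test subsheaves that are line bundles.
If such a subsheaf maps to zero in the quotient, its slope is at most $-\epsilon$.
Otherwise it is the quotient twisted by $\cO(-\Delta)$ for an effective divisor $\Delta$, and $\Delta\neq0$ because the
sequence does not split. The class $J_0=\kappa_1+\kappa'+F$ is integral and ample, and $J-J_0$ is nef.
The slope of the subsheaf is therefore
\begin{align}
\epsilon-\Delta\cdot J^2\ \le\ \epsilon-\Delta\cdot J_0^2\ \le\ \epsilon-1<0.
\end{align}
Thus $\cE$ and $\cF$ are stable, and the full bundle is poly-stable of slope zero.
This property is preserved when $J$ is rescaled to large volume.

The quarks and leptons now come from
\begin{align}
&Q:\ \cE\otimes L_1, && u^c:\ \cF^*\otimes L_1^{-1}, && d^c:\ \cF\otimes L_1^{-1},\nonumber\\
&L:\ \cE\otimes L_5^{-1}, && \nu^c:\ \cF^*\otimes L_5, && e^c:\ \cF\otimes L_5.
\label{eq:matter}
\end{align}
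Each of these bundles has a line subbundle with $h^1=3$ and an acyclic quotient, as can be read from Table~\ref{tab:spec}.
Its cohomology is that of the subbundle. The bundles $\cE\otimes L_6$, $\cF\otimes L_6^{\pm1}$ and
$\Lambda^2\cF=\cO(x_3+x_4)$ are acyclic by the same table. There are no $SU(2)_L$ triplets, since $\Lambda^2\cE=\cO$.
The bundles $S^2\cE$ and ${\rm End}\,\cF$ give only neutral moduli, and the sectors that involve neither $\cE$ nor $\cF$
are unchanged.

The only remaining sector is the representation $(1,2)_{1/2}$ associated with $\cE\otimes\cF$.
In Appendix~\ref{app} we show that
\begin{align}
h^1(X,\cE\otimes\cF)=h^2(X,\cE\otimes\cF)=1.
\label{eq:higgs}
\end{align}
For every $z\in T$, the massless matter is therefore
\begin{align}
3\,(Q,u^c,d^c,L,e^c,\nu^c)\ +\ (H_u,H_d)\ +\ \text{neutral moduli},
\end{align}
and the hidden sector is pure $SU(8)$ super Yang-Mills theory.
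On these fields $Q_1/3$ is baryon number and $-Q_5$ is lepton number.
Both survive as perturbative global symmetries, so they forbid perturbative proton decay and R-parity violation.

\subsection{Yukawa couplings}
\label{subsec:3.3}

We begin with the line bundle model. The charges in Table~\ref{tab:spec} allow the cubic couplings
\begin{align}
QH_uu^c,\qquad QH_dd^c,\qquad LH_de^c,\qquad LH_u\nu^c.
\end{align}
In each of them the two matter fields belong to classes $x=(\lambda;M)$ and $\tilde x=(-\lambda;\tilde M)$ with
\begin{align}
\lambda=2\gamma+\rho,\qquad M\cdot f'=\tilde M\cdot f'=1,\qquad M+\tilde M=\kappa_i'-f',
\end{align}
where $i=1$ for $H_d$ and $i=2$ for $H_u$.
By Serre duality, a Higgs field is a linear form $H$ on $H^2(X,\cO(x+\tilde x))\cong\mathbb{C}^2$.
Up to a non-zero constant, its holomorphic Yukawa matrix is $H$ applied to the cup product of
$H^1(X,\cO(x))$ and $H^1(X,\cO(\tilde x))$.

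Write $\beta'_*\cO(M)=\cO(k)$ and $\beta'_*\cO(\tilde M)=\cO(\tilde k)$.
The higher direct images under $\pi$ vanish, so the cup product can be computed on $B$ from
\begin{align}
\pi_*\cO(x)=\cO(\lambda+kf),\qquad \pi_*\cO(\tilde x)=\cO(-\lambda+\tilde kf),\qquad
\pi_*\cO(x+\tilde x)=K_B^{\oplus2},
\end{align}
where the last equality uses Eq.~(\ref{eq:conic}).
Multiplication along the fibers of $\beta'$ is a map $\cO(k+\tilde k)\to\cO(-1)^{\oplus2}$, that is, a pair of polynomials
$(P_1,P_2)$ on $\PP^1$. They have no common zero, because the product of two non-zero sections on an irreducible reduced fiber is non-zero.
Put $P_H=H(P_1,P_2)$. The Yukawa matrix is the map
\begin{align}
P_H:\ H^1\bigl(B,\cO(-\lambda+\tilde kf)\bigr)\to H^1\bigl(B,K_B(-\lambda-kf)\bigr)=H^1\bigl(B,\cO(\lambda+kf)\bigr)^*.
\end{align}
By Eq.~(\ref{eq:Z}), this is multiplication by $P_H$ on $\cO_{Z(-\lambda)}$, a sheaf of length three.
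It is invertible unless $P_H$ vanishes at a point of $Z(-\lambda)$.
Each such point excludes one direction $H$. The matrix therefore has rank three for all but at most three Higgs directions.

In the deformed model, all matter fields come from the line subbundles of Eq.~(\ref{eq:matter}).
The products $Qd^c$ and $Le^c$ therefore factor through
$H^2(X,\cO(x_2+x_3))\to H^2(X,\cE\otimes\cF)$.
Appendix~\ref{app} identifies this map with evaluation at $z$ on $H^0(T,\cO(\kappa_1'))$.
So the Yukawa matrices are those found above, with $H$ given by evaluation at $z$.
The same holds for $Qu^c$ and $L\nu^c$ with $\kappa_2'$ in place of $\kappa_1'$.
The map from $z$ to the direction of $H$ is the double cover $T\to\PP^1$ defined by $\kappa_i'$.
Hence, for all but finitely many $z$, all four Yukawa matrices of the single Higgs pair have rank three.

\subsection{Gauge coupling unification}
\label{subsec:3.4}

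At tree level, each inverse squared coupling is proportional to the trace of the squared generator in the $\mathbf{32}$.
For the conventional generator $T_3={\rm diag}(\frac12,-\frac12)$ of $SU(2)_L$, its analogue in $SU(3)_C$, and the
hypercharge~(\ref{eq:Y}), we have
\begin{align}
{\rm tr}_{\mathbf{32}}\,T_3^2=2\Bigl(\frac14+\frac14\Bigr)=1,\qquad
{\rm tr}_{\mathbf{32}}\,Y^2=2\Bigl(\frac3{36}+\frac34\Bigr)=\frac53.
\end{align}
This gives the grand unified relation\footnote{The factor $5/6$ quoted for the same embedding in Ref.~\cite{OT1}
results from normalizing the non-abelian generators to trace 2. The generators that define the usual SM couplings have trace 1.}
\begin{align}
g_3^2=g_2^2=\frac53\,g_Y^2.
\end{align}

The Green-Schwarz terms correct the inverse squared coupling of $U(N_a)$ at one loop. The corrected value is proportional to~\cite{BHW1}
\begin{align}
\tau_a=\frac{J^3}{6g_s^2}-J\cdot\Bigl(\frac{x_a^2}{2}+\frac{c_2(X)}{24}\Bigr).
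\end{align}
Then $g_3^{-2}$, $g_2^{-2}$ and $g_Y^{-2}$ are proportional to $\tau_1$, $\tau_2$ and
$\frac16\tau_1+\frac12(\tau_3+\tau_4+\tau_5)$.
For the K\"ahler classes~(\ref{eq:J}),
\begin{align}
J\cdot x_a^2=6t_2\lambda_a^2+2t_1(M_a^2+d_a\,\lambda_a\cdot\kappa_1)=
\begin{cases}-8t_1-21t_2 & (a=1,5),\\ -4t_1-9t_2 & (a=2,3,4).\end{cases}
\end{align}
All $\tau_a$ are positive at weak coupling, and these corrections preserve the relation
\begin{align}
\frac1{g_Y^2}=\frac23\,\frac1{g_3^2}+\frac1{g_2^2},
\end{align}
which is familiar from intersecting brane models~\cite{BLS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have obtained the exact charged spectrum of the MSSM from the $SO(32)$ heterotic string on a smooth
simply-connected CY threefold. The construction uses neither Wilson lines nor five-branes, keeps the grand unified
normalization of hypercharge, and gives Yukawa matrices of full rank.
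It takes the direct flux breaking of Ref.~\cite{OT1} from a solution of index conditions to a vacuum whose
entire charged spectrum is known.

Two features make this possible. Half-integral fluxes allow an odd number of generations among line bundles
that have degree zero on one elliptic fiber. For such line bundles the cohomology is given by Eq.~(\ref{eq:rules}),
which makes every exotic sector acyclic for a general complex structure.

These results hold in the perturbative, large-volume description.
We have not stabilized the moduli, broken supersymmetry, or computed the matter K\"ahler metric that is needed for
physical masses and mixings. As in Ref.~\cite{BD}, the Higgs pair is massless on a special locus in bundle moduli space,
which here is the locus where $\theta$ and $\theta'$ share a zero.
Whether non-perturbative effects, such as gaugino condensation in the hidden $SU(8)$, can select a vacuum close to this
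locus remains open.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting the Higgs doublets}
\label{app}

In this appendix we prove Eq.~(\ref{eq:higgs}).
The bundle $G=\cE\otimes\cF$ has a filtration $G_0\subset G'\subset G$ with
\begin{align}
G_0&=\cO(x_2+x_3)=\pi'^*\cO(\kappa_1'-f'),\nonumber\\
G_1\equiv G'/G_0&=\cO(x_2+x_4)\oplus\cO(x_3-x_2),\nonumber\\
G_2\equiv G/G'&=\cO(x_4-x_2)=\pi'^*\cO(f'-\kappa_2').
\end{align}
Table~\ref{tab:spec} gives $h^0(G)=h^3(G)=\chi(G)=0$, so $h^1(G)=h^2(G)$.
We compute $H^2(X,G)$ by pushing forward to $B'$, and write $R^q$ for $R^q\pi'_*$.
Flat base change and Eqs.~(\ref{eq:Z}) and (\ref{eq:two}) give
\begin{align}
R^0G_0&=\cO(\kappa_1'-f'), & R^0G_1&=0, & R^0G_2&=\cO(f'-\kappa_2'),\nonumber\\
R^1G_0&=\cO(\kappa_1'-2f'), & R^1G_1&=\mathcal{P}\oplus\tilde{\mathcal{P}}, & R^1G_2&=\cO(-\kappa_2').
\end{align}
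Here $\mathcal{P}$ and $\tilde{\mathcal{P}}$ are the restrictions of $\cO(M_2+M_4)\oplus\cO(M_3-M_2)$ to $T=f'_p$ and to
$f'_{\tilde p}$. By Eq.~(\ref{eq:generic}), they are sums of non-trivial line bundles of degree zero on elliptic curves, so they are acyclic.
The bundle $\cO(\kappa_i'-f')$ is acyclic on $B'$ by Eq.~(\ref{eq:conic}), and so is its Serre dual $\cO(-\kappa_i')$.

First consider $G'=L_2\otimes\cF+\cE\otimes L_3$. By Eq.~(\ref{eq:hecke}), it consists of the triples
$(u,v_1,v_2)\in G_0(D)\oplus G_1$ with $u=\theta'v_1+\theta v_2$ on $D$.
Projection to $u$ maps the sequence $0\to G_0\to G'\to G_1\to0$ to the sequence $0\to G_0\to G_0(D)\to G_0(D)|_D\to0$.
The latter is pulled back from $B'$. Applying $R^1$ therefore gives a commutative diagram with exact rows,
\begin{align}
\begin{array}{ccccccccc}
0&\to&\cO(\kappa_1'-2f')&\to&R^1G'&\to&\mathcal{P}\oplus\tilde{\mathcal{P}}&\to&0\\[3pt]
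 & &\| & &\ \ \downarrow\psi & &\ \ \downarrow\bar\psi & &\\[3pt]
0&\to&\cO(\kappa_1'-2f')&\to&\cO(\kappa_1'-f')&\to&\cO_T(\kappa_1')&\to&0.
\end{array}
\label{eq:diagram}
\end{align}
Since $R^1$ commutes with restriction to $T$, the map $\bar\psi$ is $(\theta',\theta)$ on $\mathcal{P}$. It is zero on
$\tilde{\mathcal{P}}$. Its image is $\cO_T(\kappa_1'-z)$, because the common zero divisor of $\theta$ and $\theta'$ is $z$.

Next consider the connecting map $\partial:R^0G_2\to R^1G'$.
Its composite with $R^1G'\to R^1G_1$ is the connecting map of $0\to G_1\to G/G_0\to G_2\to0$.
By Eq.~(\ref{eq:hecke}), $G/G_0$ consists of the pairs $(w,v)\in G_1(D)\oplus G_2$ with $w=(\theta v,\theta'v)$ on $D$.
The composite therefore factors as
\begin{align}
\cO(f'-\kappa_2')\longrightarrow\cO_T(f'-\kappa_2')\xrightarrow{\ (\theta,\theta')\ }R^0\bigl(G_1(D)|_D\bigr)
\longrightarrow R^1G_1.
\end{align}
The second arrow is injective, and so is the third because $R^0(G_1(D))=0$.
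The composite thus has kernel $\cO(-\kappa_2')$, and its image is a line bundle $\mathcal{N}\subset\mathcal{P}$ on $T$.
The image of $\partial$ is a torsion sheaf, since the filtration of $G$ splits away from $D$.
It therefore meets the line bundle $R^1G_0$ trivially and is annihilated by $\psi$. We conclude that
\begin{align}
\ker\partial=\cO(-\kappa_2'),\qquad {\rm im}\,\partial\cong\mathcal{N},\qquad \bar\psi(\mathcal{N})=0.
\end{align}

Set $\mathcal{R}={\rm coker}\,\partial$. The long exact sequence of direct images breaks into
\begin{align}
0\to\cO(\kappa_1'-f')\to R^0G\to\cO(-\kappa_2')\to0,\qquad
0\to\mathcal{R}\to R^1G\to\cO(-\kappa_2')\to0.
\end{align}
All line bundles in these sequences are acyclic, so the Leray spectral sequence gives $H^2(X,G)=H^1(B',\mathcal{R})$.
The diagram~(\ref{eq:diagram}) remains commutative when its upper row is replaced by
\begin{align}
0\to\cO(\kappa_1'-2f')\to\mathcal{R}\to(\mathcal{P}/\mathcal{N})\oplus\tilde{\mathcal{P}}\to0.
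\end{align}
The last term has no $H^1$, because it is a quotient of an acyclic sheaf supported on curves.
The middle term of the lower row is acyclic, so its connecting map identifies $H^0(T,\cO(\kappa_1'))$ with
$H^1(B',\cO(\kappa_1'-2f'))=H^2(X,G_0)$. Comparing the two long exact sequences, we find
\begin{align}
H^2(X,G)={\rm coker}\Bigl[H^0(T,\mathcal{P}/\mathcal{N})\xrightarrow{\ \bar\psi\ }H^0\bigl(T,\cO(\kappa_1')\bigr)\Bigr].
\end{align}
The sheaf $\mathcal{P}/\mathcal{N}$ has rank one on $T$ and maps onto $\cO_T(\kappa_1'-z)$.
The kernel of this map has finite support, so the map is also onto on global sections. Hence
\begin{align}
H^2(X,G)=H^0\bigl(T,\cO(\kappa_1')\bigr)\big/H^0\bigl(T,\cO(\kappa_1'-z)\bigr).
\end{align}
The two line bundles on the right have degrees two and one on the elliptic curve $T$, so the quotient is one-dimensional.
This proves Eq.~(\ref{eq:higgs}). It also shows that the map $H^2(X,G_0)\to H^2(X,G)$ is evaluation at $z$.

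Finally, $G^*=\cE\otimes\cF^*$, and $\cF^*$ is the extension of $L_3^{-1}$ by $L_4^{-1}$ defined by $-\theta'$.
Exchanging the labels $e_1'$ and $e_2'$ fixes $x_2$ and exchanges $x_3$ with $-x_4$.
The same computation then identifies $H^2(X,\cO(x_2-x_4))\to H^2(X,G^*)$ with evaluation at $z$ on
$H^0(T,\cO(\kappa_2'))$, as used in Sec.~\ref{subsec:3.3}.

\end{document}
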